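\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\addM}{\mathrm{add}(\mathcal M_\kappa)}
\newcommand{\covM}{\mathrm{cov}(\mathcal M_\kappa)}
\newcommand{\nonM}{\mathrm{non}(\mathcal M_\kappa)}
\newcommand{\cofM}{\mathrm{cof}(\mathcal M_\kappa)}
\newcommand{\gb}{\mathfrak b_\kappa}
\newcommand{\gd}{\mathfrak d_\kappa}
\newcommand{\kk}{{}^{\kappa}\kappa}
\newcommand{\bP}{\mathbb P}
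\newcommand{\bV}{\mathbf V}
\newcommand{\cF}{\mathcal F}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent$#1$\ }

\begin{document}

\title{Cicho\'n's diagram at successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be a successor cardinal with $\kappa^{<\kappa}=\kappa$. We show that $\addM=\gb$ and $\cofM=\gd$, and that $\nonM\le\covM$ if $\kappa>\aleph_1$. Conversely, any regular values $\kappa<\gb\le\nonM\le\covM\le\gd$ can be forced by a ${<}\kappa$-closed $\kappa^+$-c.c.\ forcing, without large cardinals. This determines all constellations of regular values at successor cardinals above $\aleph_1$, and it answers a question of Brendle, Brooke-Taylor, Friedman and Montoya. We also show that every ${<}\kappa$-distributive forcing that adds a dominating $\kappa$-real adds a $\kappa$-Cohen real.
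\end{abstract}

\maketitle

\section{Introduction}

On the classical Baire space, Miller forcing, Laver forcing and random forcing separate $\mathfrak b$ and $\mathfrak d$ from the invariants of the meagre ideal. For uncountable $\kappa=\kappa^{<\kappa}$, tree forcings tend to fail at this task. Mildenberger and Shelah \cite{MiSh} proved that a plain version of $\kappa$-Miller forcing collapses $2^\kappa$ to $\omega$. The club version adds a $\kappa$-Cohen real \cite{BBFM}, and so do the natural versions of $\kappa$-Laver forcing \cite{KKLW}. In this paper we ask which separations are possible at a successor cardinal by any method. We show:

\begin{maintheorem}
Let $\kappa$ be an infinite successor cardinal with $\kappa^{<\kappa}=\kappa$.
\begin{enumerate}
\item $\addM=\gb$ and $\cofM=\gd$.
\item If $\kappa>\aleph_1$, or if $\kappa=\aleph_1$ and $\diamondsuit$ holds, then
\[\addM=\gb\le\nonM\le\covM\le\gd=\cofM.\]
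\item Let $\kappa<\theta_1\le\theta_2\le\theta_3\le\theta_4$ be regular cardinals and let $\theta=\theta^\kappa\ge\theta_4$. Then some ${<}\kappa$-closed $\kappa^+$-c.c.\ forcing forces
\[\gb=\theta_1,\quad \nonM=\theta_2,\quad \covM=\theta_3,\quad \gd=\theta_4,\quad 2^\kappa=\theta.\]
\end{enumerate}
\end{maintheorem}

So above $\aleph_1$ the diagram of these six invariants is a chain, and the chain is the only restriction on regular values between $\kappa^+$ and $2^\kappa$. The constellation of the Miller model occurs, while those of the Laver model and the random model do not. Part (3) also holds if $\kappa=\kappa^{<\kappa}$ is weakly but not strongly inaccessible. We do not know whether $\diamondsuit$ is needed in part (2).

Cummings and Shelah \cite{CuSh} determined the possible values of $\gb$, $\gd$ and $2^\kappa$. If $\kappa^{<\kappa}>\kappa$, then $\covM=\kappa^+$ by Landver \cite{Landver}; for this degenerate case see \cite{Brendle}. For a successor $\kappa=\kappa^{<\kappa}$, Hyttinen \cite{Hyttinen} and Matet and Shelah \cite{MaSh} proved that the two invariants of eventual difference equal $\gb$ and $\gd$. At $\omega$ and at strongly inaccessible cardinals the same invariants equal $\nonM$ and $\covM$. Brendle, Brooke-Taylor, Friedman and Montoya \cite[Question 24]{BBFM} asked whether $\gb=\nonM$ and $\gd=\covM$ hold for every successor $\kappa=\kappa^{<\kappa}$. By part (3), both equalities can fail. The closest earlier consistency result is Shelah's model \cite{Sh945} of $\covM<\gd$ for a supercompact $\kappa$; the survey \cite{vdV} describes the obstacles to such separations. In Section~\ref{S5} we answer \cite[Question 5.1]{KKLW} for successor cardinals, and \cite[Question 2.3]{vdV}.

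We use three ideas from earlier work. Reading an ordinal below $\mu^+$ as a list of $\mu$ guesses goes back to \cite{Hyttinen} and \cite{MaSh}. The tree of conditions in Lemma~\ref{key} is modelled on Silver's proof that closed forcing adds no branches to narrow trees. Section~\ref{S4} adapts the submodel method of Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}.

From now on $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$; in particular $\kappa$ is regular. We let $T={}^{\kappa>}\kappa$, so $|T|=\kappa$. We write $\lg(s)$ for the length of a sequence, $s\conc t$ for concatenation, and $\trianglelefteq$ and $\triangleleft$ for being an initial segment and a proper initial segment. A \emph{real} is an element of $\kk$. In forcing, $p\le q$ means that $q$ is the \emph{stronger} condition.

\begin{definition}
\begin{enumerate}
\item The topology of $\kk$ is generated by the sets $\{x: s\triangleleft x\}$, $s\in T$. A set is \emph{meagre} if it is a union of $\kappa$ nowhere dense sets. The ideal of meagre sets is $\mathcal M_\kappa$, and $\addM$, $\nonM$, $\covM$, $\cofM$ are its additivity, uniformity, covering number and cofinality.
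\item For functions from $\kappa$ or from $T$ to $\kappa$, $f\le^* g$ means that $f$ exceeds $g$ at fewer than $\kappa$ arguments. The least sizes of an unbounded and of a cofinal family are $\gb$ and $\gd$. They are the same for both domains.
\item A set $D\subseteq T$ is \emph{dense open} if it is closed under extensions and every node has an extension in $D$. A real \emph{meets} $D$ if it has an initial segment in $D$.
\item For $H\colon T\to\kappa$ we let
\[B_H=\{x\in\kk: x(\alpha)<H(x\rest\alpha)\text{ for all sufficiently large }\alpha<\kappa\},\]
and we define the real $x_H$ recursively by $x_H(\alpha)=H(x_H\rest\alpha)$.
\end{enumerate}
\end{definition}

All six invariants are greater than $\kappa$. The space ${}^\kappa2$ gives the same invariants, since $\kk$ is homeomorphic to a comeagre subset of it.

\section{Results in ZFC}\label{S2}

We rely on the following two theorems.

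\begin{theorem}[{\cite[Observation 17, Corollary 31]{BBFM}, \cite[Corollary 3]{Brendle}}]\label{known}
We have $\gb\le\nonM$ and $\covM\le\gd$. Moreover,
\[\addM=\min\{\gb,\covM\}\quad\text{and}\quad\cofM=\max\{\gd,\nonM\}.\]
\end{theorem}

\begin{theorem}[Shelah \cite{Sh922}]\label{diamond}
If $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit_{\mu^+}$ holds.
\end{theorem}

The next facts follow directly from the definitions.

\begin{observation}\label{obs}
\begin{enumerate}
\item The intersection of fewer than $\kappa$ dense open sets is dense open. If $D$ is dense open and $s\in T$, then $D/s=\{t:s\conc t\in D\}$ is dense open.
\item A set $Y$ is meagre iff there is a decreasing sequence $\la D_\alpha:\alpha<\kappa\ra$ of dense open sets such that no member of $Y$ meets all of them. Hence $\covM$ is the least size of a family of dense open sets such that no real meets all of them.
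\item Each $B_H$ is meagre. If $H\le^*H'$, then $x_{H'}\notin B_H$.
\end{enumerate}
\end{observation}

For the rest of this section let $\kappa=\mu^+$.

\begin{definition}\label{phi}
Let $\la t_\gamma:\gamma<\kappa\ra$ enumerate $T^+=T\setminus\{\emptyset\}$. For $\beta<\kappa$ we list $\{t_\gamma:\gamma\le\beta\}$ as $\{t(\beta,j):j<\mu\}$, possibly with repetitions. For $j<\mu$ and $s\in T\cup\kk$ we let $\varphi_j(s)$ be the concatenation of $\la t(s(\alpha),j):\alpha<\lg(s)\ra$.
\end{definition}

Thus $\varphi_j$ maps nodes to nodes and reals to reals.

\begin{lemma}\label{parallel}
Let $\la D_\alpha:\alpha<\kappa\ra$ be a decreasing sequence of dense open sets. For $s\in T$ let $H(s)$ be the least $\gamma$ such that
\[(\forall j<\mu)\bigl(\varphi_j(s)\conc t_\gamma\in D_{\lg(s)}\bigr).\]
Then for every real $x\notin B_H$ there is $j<\mu$ such that $\varphi_j(x)$ meets all the $D_\alpha$. Consequently, for every meagre $Y$ there is $H$ such that
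\[\{x:(\forall j<\mu)(\varphi_j(x)\in Y)\}\subseteq B_H.\]
\end{lemma}

\begin{proof}
$H(s)$ exists by Observation~\ref{obs}(1). Let $x\notin B_H$. For unboundedly many $\alpha$ we have $H(x\rest\alpha)\le x(\alpha)$, so that $t_{H(x\rest\alpha)}=t(x(\alpha),j)$ for some $j<\mu$. One $j$ serves unboundedly many $\alpha$. For these $\alpha$ we have $\varphi_j(x\rest(\alpha+1))\in D_\alpha$. As the sets $D_\alpha$ decrease, $\varphi_j(x)$ meets all of them.
\end{proof}

\begin{lemma}\label{cross}
\begin{enumerate}
\item Every set of fewer than $\nonM$ reals is included in some $B_H$.
\item $\nonM\le\gd$.
\item $\gb\le\covM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|X|<\nonM$, then $\{\varphi_j(x):x\in X,\ j<\mu\}$ is meagre. Apply Lemma~\ref{parallel}.

(2) Let $\mathcal H$ be cofinal in $({}^T\kappa,\le^*)$ and of size $\gd$. By Observation~\ref{obs}(3), no $B_H$ includes $\{x_{H'}:H'\in\mathcal H\}$. Apply (1).

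(3) Suppose that $\lambda=\covM<\gb$. By Theorem~\ref{known}, $\lambda=\addM$. So $\lambda$ is regular, and $\kk$ is the union of an increasing sequence $\la Y_i:i<\lambda\ra$ of meagre sets. Take $H_i$ for $Y_i$ as in Lemma~\ref{parallel}, and take $H$ with $H_i\le^*H$ for all $i$. The $\mu$ reals $\varphi_j(x_H)$ lie in a single $Y_i$. Then $x_H\in B_{H_i}$, which contradicts Observation~\ref{obs}(3).
\end{proof}

In order to compare $\nonM$ with $\covM$, we use a diamond sequence to guess the argument $x\rest\alpha$ of $H$.

\begin{definition}
Assume $\diamondsuit_\kappa$. Fix functions $d_\delta\colon\delta\times\delta\to\kappa$, $\delta<\kappa$, such that every $d\colon\kappa\times\kappa\to\kappa$ extends $d_\delta$ for stationarily many $\delta$. Let
\[A_\delta=\{d_\delta(\varepsilon,\cdot):\varepsilon<\delta\}\subseteq{}^\delta\kappa.\]
Let $\cF$ consist of all subsets of $\kappa$ that include a set
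\[\{\delta\in C:(\forall x\in X)(x\rest\delta\in A_\delta)\},\]
where $C$ is a club and $X$ is a set of fewer than $\kappa$ reals.
\end{definition}

The displayed sets are stationary, since the members of $X$ can be taken as the first rows of a function $d$. Hence $\cF$ is a proper $\kappa$-complete filter. ``Almost all'' refers to $\cF$, and a set is \emph{positive} if it intersects every member of $\cF$.

\begin{lemma}\label{bound}
Assume $\diamondsuit_\kappa$. If $X$ is a set of fewer than $\nonM$ reals, then there is a real $g$ such that each $x\in X$ satisfies $x(\delta)<g(\delta)$ for almost all $\delta$.
\end{lemma}

\begin{proof}
Take $H$ with $X\subseteq B_H$ and let $g(\delta)=\sup\{H(s):s\in A_\delta\}$. If $x\in X$, $\delta$ is large enough and $x\rest\delta\in A_\delta$, then $x(\delta)<H(x\rest\delta)\le g(\delta)$.
\end{proof}

\begin{lemma}\label{noncov}
Assume $\diamondsuit_\kappa$. Then $\nonM\le\covM$.
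\end{lemma}

\begin{proof}
Suppose that $\lambda=\covM<\nonM$. Let $D_i$, $i<\lambda$, be dense open sets such that no real meets all of them. We say that $u\colon\kappa\to T^+$ \emph{works for} $i$ if for almost all $\delta$,
\[(\forall s\in A_\delta)\bigl(s\conc u(\delta)\in D_i\bigr).\]
We write $u\trianglelefteq u'$ if $u(\delta)\trianglelefteq u'(\delta)$ for every $\delta$. In this case $u'$ works for $i$ whenever $u$ does. For $v\colon\kappa\to T^+$ let the real $y_v$ be the concatenation of $\la v(\delta):\delta<\kappa\ra$.

\step{(\ast)_1} \emph{If $u$ works for $i$ and $\{\delta:u(\delta)=v(\delta)\}$ is positive, then $y_v$ meets $D_i$.}

For club many $\delta$ the concatenation of $v\rest\delta$ has length $\delta$, and then $(y_v\rest\delta)\conc v(\delta)\triangleleft y_v$. Also $y_v\rest\delta\in A_\delta$ for almost all $\delta$, and therefore $(y_v\rest\delta)\conc u(\delta)\in D_i$ for almost all $\delta$. Some $\delta$ with both properties satisfies $u(\delta)=v(\delta)$.

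\step{(\ast)_2} \emph{For every $\beta<\lambda$ and every $u$ there is $u'\trianglerighteq u$ that works for all $i<\beta$.}

Since $|\beta|+\kappa<\covM$, some real $c$ meets $D_i/s$ for all $i<\beta$ and $s\in T$. As $|A_\delta|<\kappa$, for $i<\beta$ and $\delta<\kappa$ there is $h_i(\delta)<\kappa$ such that
\[(\forall s\in A_\delta)\bigl(s\conc u(\delta)\conc(c\rest h_i(\delta))\in D_i\bigr).\]
Take $g$ for $\{h_i:i<\beta\}$ as in Lemma~\ref{bound}, and let $u'(\delta)=u(\delta)\conc(c\rest g(\delta))$.

\smallskip
First case: $\cf(\lambda)\le\mu$. Let $\la\beta_\varepsilon:\varepsilon<\cf(\lambda)\ra$ be cofinal in $\lambda$. By $(\ast)_2$ there is a $\trianglelefteq$-increasing sequence $\la u_\varepsilon:\varepsilon<\cf(\lambda)\ra$ such that $u_\varepsilon$ works for all $i<\beta_\varepsilon$; at limit steps we first take the pointwise union. The pointwise union $u$ of the whole sequence maps into $T^+$ and works for all $i<\lambda$. By $(\ast)_1$, $y_u$ meets every $D_i$, a contradiction.

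Second case: $\cf(\lambda)>\mu$. For $\beta<\lambda$ let $u_\beta$ work for all $i<\beta$, and write $u_\beta(\delta)=t_{x_\beta(\delta)}$. Since $\lambda<\nonM$, Lemma~\ref{bound} gives a real $g$ for $\{x_\beta:\beta<\lambda\}$. For $j<\mu$ let $v_j(\delta)=t(g(\delta),j)$. Then for each $\beta$,
\[\bigcup_{j<\mu}\{\delta:u_\beta(\delta)=v_j(\delta)\}\in\cF.\]
By $\kappa$-completeness one of these $\mu$ sets is positive, say the one with index $j(\beta)$. Some $j$ equals $j(\beta)$ for unboundedly many $\beta<\lambda$. By $(\ast)_1$, $y_{v_j}$ meets every $D_i$, again a contradiction.
\end{proof}

Theorems~\ref{known} and \ref{diamond} and Lemmas~\ref{cross} and \ref{noncov} give parts (1) and (2) of the Main Theorem:

\begin{theorem}\label{zfc}
Let $\kappa=\kappa^{<\kappa}$ be a successor cardinal. Then $\addM=\gb$ and $\cofM=\gd$. If $\diamondsuit_\kappa$ holds, and in particular if $\kappa>\aleph_1$, then $\gb\le\nonM\le\covM\le\gd$.
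\end{theorem}

\section{Results about the iteration $\bP$}\label{S3}

We iterate two kinds of forcing with supports of size less than $\kappa$. Each adds a function $F\colon T\to\kappa$. The first kind dominates a given set of reals, and the second puts a given set of reals into $B_F$. The aim of this section is Lemma~\ref{key}, which shows that steps of the second kind keep Cohen reals unbounded, however many reals they treat.

A \emph{nice name} for a real is a sequence $\la(I_\alpha,v_\alpha):\alpha<\kappa\ra$, where $I_\alpha$ is a maximal antichain and $v_\alpha\colon I_\alpha\to\kappa$ gives the value at $\alpha$.

\begin{definition}\label{iteration}
An \emph{iteration} of length $\Lambda$ consists of forcings $\bP_\xi$ for $\xi\le\Lambda$, sets $X_\xi$ for $\xi<\Lambda$, and a partition of $\Lambda$ into \emph{Hechler coordinates} and \emph{branch coordinates}, such that the following hold.
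\begin{enumerate}
\item[(a)] $X_\xi$ is a set of nice $\bP_\xi$-names for reals.
\item[(b)] A condition in $\bP_\xi$ is a pair $p=(f_p,a_p)$. The \emph{stem} $f_p$ is a partial function from $\xi\times T$ to $\kappa$ of size less than $\kappa$. The set $a_p$ consists of fewer than $\kappa$ \emph{promises}, that is, pairs $(\zeta,\dot x)$ with $\zeta<\xi$ and $\dot x\in X_\zeta$.
\item[(c)] The support $\supp(p)$ is the set of first entries of the pairs in $\dom(f_p)\cup a_p$. The condition $p\rest w$ keeps only the pairs with first entry in $w$. Unions of conditions are taken in both components.
\item[(d)] $p\le q$ iff $f_p\subseteq f_q$, $a_p\subseteq a_q$, and for all $(\zeta,\dot x)\in a_p$ and $(\zeta,s)\in\dom(f_q)\setminus\dom(f_p)$ the condition $q\rest\zeta$ forces in $\bP_\zeta$ that
\begin{equation}\label{req}
\begin{cases}
\dot x(\lg(s))<f_q(\zeta,s)&\text{if $\zeta$ is a Hechler coordinate},\\
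s\triangleleft\dot x\ \rightarrow\ \dot x(\lg(s))<f_q(\zeta,s)&\text{if $\zeta$ is a branch coordinate}.
\end{cases}
\end{equation}
\end{enumerate}
We let $\bP=\bP_\Lambda$. A coordinate $\xi$ of either kind with $X_\xi=\emptyset$ is called a \emph{Cohen coordinate}.
\end{definition}

We fix an iteration for the rest of the section. Note that at a Cohen coordinate a stem may be extended arbitrarily.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\bP$ is a partial order. If $p\in\bP$, $r\in\bP_\xi$ and $r\ge p\rest\xi$, then $r\cup p$ extends $r$ and $p$. Hence $\bP_\xi$ is a complete subforcing of $\bP$.
\item The union of an increasing sequence of length less than $\kappa$ is an upper bound of it.
\item Suppose that any two members of a set of fewer than $\kappa$ conditions have the same stem on the intersection of their supports. Then the union of the set is an upper bound of it.
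\item $\bP$ has the $\kappa^+$-c.c.
\item If $(\xi,s)\in(\Lambda\times T)\setminus\dom(f_p)$ and $\gamma<\kappa$, then there is $q\ge p$ with $f_q(\xi,s)>\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of the iteration. Clearly $p\le q$ implies $p\rest\zeta\le q\rest\zeta$.

(1) Transitivity holds because an instance of \eqref{req} that is forced by $q\rest\zeta$ is forced by every stronger condition. The pairs that $r\cup p$ adds to $f_r$ lie at coordinates $\ge\xi$, where $r$ has no promises. The pairs that it adds to $f_p$ lie at coordinates $\zeta<\xi$, and there $(r\cup p)\rest\zeta=r\rest\zeta$ forces \eqref{req}.

(2) Let $q$ be the union. Every instance of \eqref{req} that is required at $\zeta$ is forced by $p\rest\zeta$ for some member $p$ of the sequence, and $q\rest\zeta\ge p\rest\zeta$ by the induction hypothesis.

(3) For each member $p$, the pairs added to $f_p$ lie at coordinates outside $\supp(p)$.

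(4) This follows from (3), the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$.

(5) By (2) there is $r\ge p\rest\xi$ in $\bP_\xi$ that decides $\dot x(\lg(s))$ for all $(\xi,\dot x)\in a_p$. Add a sufficiently large value at $(\xi,s)$ to $r\cup p$.
\end{proof}

So $\bP$ preserves cofinalities and does not change $T$. By (1), if $p$ forces a value for a part of a $\bP_\xi$-name, or forces two $\bP_\xi$-names to be equal, then so does $p\rest\xi$.

Let $\dot F_\xi$ name the function from $T$ to $\kappa$ that the generic stems define at $\xi$. Let $0_\alpha$ be the zero sequence of length $\alpha$, and let $\dot c_\xi$ name the real $\alpha\mapsto\dot F_\xi(0_\alpha)$. Any promise can be added to any condition, and stems have size less than $\kappa$. Hence we have:

\begin{observation}\label{effect}
Let $\dot x\in X_\xi$. If $\xi$ is a Hechler coordinate, then $\bP\Vdash\dot x\le^*\dot c_\xi$. If $\xi$ is a branch coordinate, then $\bP\Vdash\dot x\in B_{\dot F_\xi}$.
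\end{observation}

\begin{definition}
Let $\chi$ be a sufficiently large regular cardinal and let $<^*$ well-order $H(\chi)$. A model $N\prec(H(\chi),\in,<^*)$ is \emph{suitable} if it contains $\kappa$ and the iteration and is closed under sequences of length $\kappa$. Let $N$ be suitable.
\begin{enumerate}
\item A condition $r\in\bP\cap N$ is a \emph{reduction} of $q\in\bP$ if every extension of $r$ in $\bP\cap N$ is compatible with $q$.
\item The \emph{trace} of $q$ is $\tr(q)=f_{q\rest N}$.
\item A family $\la q_j:j\in J\ra$ of conditions is \emph{aligned} if $0<|J|<\kappa$ and all $q_j$ have the same trace. An \emph{extension} of a family $\la q_j:j\in J\ra$ is a family $\la q'_j:j\in J\ra$ with $q_j'\ge q_j$ for all $j$.
\end{enumerate}
\end{definition}

For suitable $N$ we have $\kappa\cup T\subseteq N$, and a set of size at most $\kappa$ belongs to $N$ iff it is a subset of $N$. So $\tr(q)\in N$. In general $q\rest N\notin N$, because a promise at a coordinate in $N$ can mention a name outside $N$. The memberwise union of an increasing sequence of fewer than $\kappa$ aligned families is aligned.

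\begin{lemma}\label{reduction}
Let $N$ be suitable.
\begin{enumerate}
\item If $r\in\bP\cap N$ is compatible with $q$, then $r$ can be extended to a reduction of $q$. Hence $\bP\cap N$ is a complete subforcing of $\bP$.
\item If $r$ is a reduction of $q$, then $\tr(q)\subseteq f_r$.
\item The members of an aligned family have a common reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
By elementarity, compatibility in $\bP\cap N$ agrees with compatibility in $\bP$. For $q\in\bP$ let $I_q$ be a maximal antichain in the set of members of $\bP\cap N$ that are incompatible with $q$. By the $\kappa^+$-c.c., $I_q\in N$. Write $r\perp I_q$ if $r$ is incompatible with every member of $I_q$. Then $q\perp I_q$, and by maximality every $r\in\bP\cap N$ with $r\perp I_q$ is a reduction of $q$.

(1) A common extension of $r$ and $q$ shows that there is $r'\ge r$ with $r'\perp I_q$. By elementarity there is such an $r'$ in $N$.

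(2) Let $(\xi,s)\in\dom(\tr(q))$. If $(\xi,s)\notin\dom(f_r)$, then Lemma~\ref{basic}(5), applied in $N$, gives an extension of $r$ that is incompatible with $q$. So $f_r(\xi,s)$ is defined, and it equals $f_q(\xi,s)$ by compatibility.

(3) Let $\la q_j:j<j^*\ra$ be aligned, with $j^*<\kappa$ and with trace $f$. Let $w=\bigcup_j\supp(q_j)\cap N$. We choose $r_j\in\bP\cap N$ by recursion on $j$. At step $j$ let $w_j=w\cup\bigcup_{j'<j}\supp(r_{j'})$. This set is both a member and a subset of $N$. We require
\[r_j\perp I_{q_j},\qquad \supp(r_j)\cap w_j\subseteq w,\qquad f_{r_j\rest w}=f.\]
All parameters of these requirements are in $N$, and $q_j$ fulfils them. So some $r_j\in N$ fulfils them. The supports of two different $r_j$ meet only inside $w$, where both stems equal $f$. By Lemma~\ref{basic}(3), $r=\bigcup_jr_j$ extends every $r_j$. As $r\in N$, it is a reduction of every $q_j$.
\end{proof}

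\begin{lemma}\label{align}
Let $N$ be suitable and $0<|J|<\kappa$. Suppose that the conditions $q_j$, $j\in J$, have a common reduction, and let $E_j\subseteq\bP$ be dense open for $j\in J$. Then there is an aligned extension $\la q'_j:j\in J\ra$ with $q'_j\in E_j$ for all $j$. In particular, this holds for every aligned family.
\end{lemma}

\begin{proof}
By recursion on $n<\omega$ we choose increasing families $\la q^n_j:j\in J\ra$ with common reductions $r^n$. We start with the given family.

At step $n$ we run through a well-ordering of $J$ and build an increasing sequence in $\bP\cap N$ that starts with $r^n$, taking unions at limits. When we reach $j$, the current condition $r$ is compatible with $q^n_j$. We let $q^{n+1}_j\in E_j$ be a common extension, and then we extend $r$ to a reduction of $q^{n+1}_j$. The union of the sequence is $r^{n+1}$.

By Lemma~\ref{reduction}(2), for all $j,j'\in J$,
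\[\tr(q^n_{j'})\subseteq f_{r^n}\subseteq\tr(q^{n+1}_j).\]
Hence the conditions $q'_j=\bigcup_nq^n_j$ have the same trace.
\end{proof}

\begin{definition}
Let $N$ be suitable and let $(\xi,\dot x)$ be a promise with $\xi\in N$.
\begin{enumerate}
\item The promise is \emph{old for $q$} if there is $(\xi,\dot y)\in a_q\cap N$ with $q\Vdash\dot x=\dot y$.
\item It is \emph{new for $q$} if $q\Vdash\dot x\ne\dot y$ for every $\dot y\in X_\xi\cap N$.
\end{enumerate}
\end{definition}

The two properties exclude each other and pass to stronger conditions. One of them holds for densely many $q$: if the promise is not new for $q$, then some extension forces $\dot x=\dot y$ for a $\dot y\in X_\xi\cap N$, and we can add $(\xi,\dot y)$ to its promises. If $\dot x\in N$, then the promise is never new.

\begin{lemma}\label{split}
Let $N$ be suitable, let $\la q_j:j\in J\ra$ be aligned, and let $j_0\ne j_1$ be in $J$. Suppose that $\xi\in N$ and that $(\xi,\dot x)$ is new for $q_{j_0}$. Then there are $\alpha<\kappa$ and an aligned extension $\la q'_j:j\in J\ra$ such that $q'_{j_0}$ and $q'_{j_1}$ force different values for $\dot x(\alpha)$.
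\end{lemma}

\begin{proof}
Let $r$ be a common reduction of the family. By Lemma~\ref{reduction}(1), for each $\alpha<\kappa$ there are a maximal antichain $I_\alpha$ of $\bP\cap N$ and a function $v_\alpha\colon I_\alpha\to\kappa$ with the following property. Each $r'\in I_\alpha$ is either incompatible with $r$, or it extends $r$ and is a reduction of some $q_{\alpha,r'}\ge q_{j_1}$ that forces $\dot x(\alpha)=v_\alpha(r')$. Then $\dot z=\la(I_\alpha,v_\alpha):\alpha<\kappa\ra$ is a nice $\bP$-name, and $\dot z\in N$.

Let $q$ extend $r$ and $q_{j_0}$. We claim that $q$ does not force $\dot x=\dot z$. Otherwise $q$ belongs to the set
\[U=\{p\in\bP:(\exists\dot y\in X_\xi)(p\Vdash\dot y=\dot z)\}\in N.\]
Take a maximal antichain of $U$ that belongs to $N$. It is a subset of $N$, so $q$ is compatible with some $p\in U\cap N$. By elementarity $p$ has a witness $\dot y\in X_\xi\cap N$. A common extension of $p$ and $q$ forces $\dot x=\dot y$, although the promise is new for $q$. This proves the claim.

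So there are $\alpha<\kappa$, $r'\in I_\alpha$ and $q'\ge q,r'$ such that $q'$ forces a value for $\dot x(\alpha)$ other than $v_\alpha(r')$. As $r'$ is compatible with $r$, it extends $r$. Let $r''\ge r'$ be a reduction of $q'$. We replace $q_{j_0}$ by $q'$ and $q_{j_1}$ by $q_{\alpha,r'}$. The resulting family has the common reduction $r''$, and Lemma~\ref{align} applies.
\end{proof}

In the next lemma there is no hypothesis on the sets $X_\xi$ at branch coordinates.

\begin{lemma}\label{key}
Assume that $\kappa$ is not a strong limit cardinal. Let $N$ be suitable, and suppose that $X_\xi\subseteq N$ for every Hechler coordinate $\xi\in N$. Let $i\notin N$ be a Cohen coordinate and let $\dot g\in N$ be a name for a real. Then $\bP\Vdash\dot c_i\not\le^*\dot g$.
\end{lemma}

\begin{proof}
Suppose that $p\Vdash(\forall\alpha\ge\alpha_0)(\dot c_i(\alpha)\le\dot g(\alpha))$. We shall find $\kappa$ extensions of $p$ and a condition $r\in N$ such that each extension of $r$ in $N$ is compatible with all but fewer than $\kappa$ of them.

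Let $\rho$ be the least cardinal with $2^\rho\ge\kappa$. Then $\omega\le\rho<\kappa$ and $2^\rho=\kappa$. Since $\kappa$ is regular, $|{}^{\rho>}2|<\kappa$.

\step{(\oplus)_1} There are conditions $p_\eta$ for $\eta\in{}^{\rho\ge}2$, and a strictly increasing sequence $\la\delta_\varepsilon:\varepsilon<\rho\ra$ in $\kappa$, such that:
\begin{enumerate}
\item[(a)] $p_\emptyset=p$, the conditions increase along branches, and at limit levels we take unions.
\item[(b)] For $\varepsilon<\rho$ the family $\la p_\eta:\eta\in{}^\varepsilon2\ra$ is aligned.
\item[(c)] Let $\eta\in{}^\varepsilon2$, $\varepsilon<\rho$, and let $(\xi,\dot x)\in a_{p_\eta}$ with $\xi\in N$. Then $p_{\eta\conc\la0\ra}$ and $p_{\eta\conc\la1\ra}$ decide $\dot x\rest\delta_\varepsilon$. The promise is either old for both or new for both, and in the second case the two decided values differ.
\end{enumerate}

Clause (b) is preserved at limits. Suppose that level $\varepsilon$ is given. By Lemma~\ref{align} it has an aligned extension $\la p'_\eta:\eta\in{}^\varepsilon2\ra$ such that every promise of $p_\eta$ at a coordinate in $N$ is old or new for $p'_\eta$. We assign $p'_\eta$ to both successors of $\eta$ and get an aligned family indexed by ${}^{\varepsilon+1}2$. For each $\eta$, and each of these promises of $p_\eta$ that is new for $p'_\eta$, we apply Lemma~\ref{split} to the two successors of $\eta$. These are fewer than $\kappa$ tasks, and we carry them out in succession, with unions at limits. Let $\delta_\varepsilon$ exceed all earlier $\delta_{\varepsilon'}$ and all ordinals $\alpha$ that Lemma~\ref{split} produced. One more application of Lemma~\ref{align} decides the required sequences $\dot x\rest\delta_\varepsilon$.

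\smallskip
Let $\delta=\sup_\varepsilon\delta_\varepsilon$, a limit ordinal below $\kappa$. The conditions $p_b$, $b\in{}^\rho2$, have a common trace $f$. If $(\xi,\dot x)\in a_{p_b}$ and $\xi\in N$, then $p_b$ forces a value $t_{b,\dot x}$ for $\dot x\rest\delta$. Let $Z$ be the set of proper initial segments of all these nodes $t_{b,\dot x}$. Every member of $Z$ is an initial segment of a value decided in clause (c), so $|Z|<\kappa$. Hence some $\gamma^*<\kappa$ is greater than all entries of all $t_{b,\dot x}$.

\step{(\oplus)_2} For each $t\in{}^\delta\kappa$ there are fewer than $\kappa$ branches $b$ such that $t=t_{b,\dot x}$ for some $(\xi,\dot x)\in a_{p_b}$ with $\xi\in N$ that is new for $p_b$.

To each such $b$ we assign a triple $(\eta,\xi,\dot x)$, where $(\xi,\dot x)$ is a witness, $\eta\triangleleft b$ and $(\xi,\dot x)\in a_{p_\eta}$. There are fewer than $\kappa$ possible triples. Suppose that $b\ne b'$ get the same triple. Apply (c) to the longest common initial segment of $b$ and $b'$, which extends $\eta$. The promise is new for $p_b$, so the second case of (c) holds. Thus $t_{b,\dot x}\ne t_{b',\dot x}$, which is impossible. So the assignment is injective.

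\step{(\oplus)_3} We choose $r$, an extension $r'$ of $r$, and a branch $b$.

Let $w=N\cap\bigcup_\eta\supp(p_\eta)$ and $a_r=N\cap\bigcup_\eta a_{p_\eta}$. By (a) it suffices to take these unions over $\eta\in{}^{\rho>}2$, so they have size less than $\kappa$. Let $f_r$ extend $f$ by the value $\gamma^*$ on $(w\times Z)\setminus\dom(f)$. Then $r=(f_r,a_r)\in\bP\cap N$.

Similarly, there is $\alpha^*\ge\alpha_0$ such that $(i,0_{\alpha^*})$ is in the domain of no $f_{p_\eta}$. By elementarity there are $r'\ge r$ in $N$ and $\gamma<\kappa$ with $r'\Vdash\dot g(\alpha^*)=\gamma$. Since $|f_{r'}|<\kappa=2^\rho$, by $(\oplus)_2$ there is $b\in{}^\rho2$ with the following property:
\begin{equation}\label{avoid}
\begin{gathered}
\text{if $(\xi,\dot x)\in a_{p_b}$ is new for $p_b$ and $(\xi,s)\in\dom(f_{r'})$,}\\
\text{then $t_{b,\dot x}$ is not an initial segment of $s$.}
\end{gathered}
\end{equation}

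\step{(\oplus)_4} $q=r'\cup p_b$ is a common extension of $r'$ and $p_b$.

We have $\supp(r')\subseteq N$ and $f_{r'}\supseteq f=\tr(p_b)$. So $f_q$ is a function, and the pairs that it adds to $f_{r'}$ lie at coordinates outside $N$. Hence $q\ge r'$.

We show $q\rest\xi\ge p_b\rest\xi$ by induction on $\xi\le\Lambda$. Only the successor step needs an argument. Assume that $q\rest\xi\ge p_b\rest\xi$, and let $(\xi,\dot x)\in a_{p_b}$ and $(\xi,s)\in\dom(f_{r'})\setminus\dom(f)$. Then $\xi\in w$. We check that $q\rest\xi$ forces \eqref{req}.

First case: $s\in Z$. Then $f_q(\xi,s)=\gamma^*$ and $\lg(s)<\delta$. The condition $p_b\rest\xi$ forces $\dot x(\lg(s))=t_{b,\dot x}(\lg(s))<\gamma^*$.

Second case: $s\notin Z$ and the promise is old for $p_b$, with witness $(\xi,\dot y)$. Then $(\xi,\dot y)\in a_r$ and $(\xi,s)\notin\dom(f_r)$. As $r'\ge r$, the condition $r'\rest\xi$ forces \eqref{req} for $\dot y$. The condition $p_b\rest\xi$ forces $\dot x=\dot y$, and $q\rest\xi$ extends both.

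Third case: $s\notin Z$ and the promise is new for $p_b$. Then $\dot x\notin N$, so $\xi$ is a branch coordinate. By \eqref{avoid} and since $s\notin Z$, the nodes $s$ and $t_{b,\dot x}$ are incomparable. So $p_b\rest\xi$ forces that $s$ is not an initial segment of $\dot x$, and \eqref{req} holds vacuously.

By $(\oplus)_1$(c) there is no other case.

\smallskip
Finally, $(i,0_{\alpha^*})\notin\dom(f_q)$, by the choice of $\alpha^*$ and since $i\notin N$. As $i$ is a Cohen coordinate, we can extend $q$ by the value $\gamma+1$ at this pair. The result extends $p$ and forces $\dot c_i(\alpha^*)>\dot g(\alpha^*)$, a contradiction.
\end{proof}

The corresponding statement for meagre sets has a stronger hypothesis and a standard proof.

\begin{lemma}\label{cohen}
Let $N$ be suitable, and suppose that $X_\xi\subseteq N$ for every $\xi\in N\cap\Lambda$. Let $i\notin N$ be a Cohen coordinate and let $\dot D\in N$ be a name for a dense open subset of $T$. Then $\bP$ forces that $\dot c_i$ meets $\dot D$.
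\end{lemma}

\begin{proof}
Let $p\in\bP$. After extending $p$ at $i$, we may assume that $\{\alpha:(i,0_\alpha)\in\dom(f_p)\}$ is an ordinal. Let $t\in T$ be the sequence of the values $f_p(i,0_\alpha)$. By the hypothesis, $p\rest N\in N$. So there are $r\ge p\rest N$ in $N$ and $t'\trianglerighteq t$ with $r\Vdash t'\in\dot D$.

The condition $r\cup p$ extends $r$, because it adds pairs to $f_r$ only at coordinates outside $N$. It extends $p$, because it adds pairs to $f_p$ only at coordinates in $N$, where $p$ and $p\rest N$ have the same promises. Since $i\notin\supp(r)$, we can extend $r\cup p$ at $i$ so that it forces $t'\triangleleft\dot c_i$.
\end{proof}

\section{Transfer to a subforcing of $\bP$}\label{S4}

In this section $\kappa$ is not a strong limit cardinal. We fix regular cardinals $\kappa<\theta_1\le\theta_2\le\theta_3\le\theta_4$ and a cardinal $\theta=\theta^\kappa\ge\theta_4$. We first choose an iteration at much larger cardinals. Following \cite{GKMS}, we then intersect it with a model that has the desired cofinalities.

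Let $\nu_0=\theta$ and $\nu_{k+1}=(2^{\nu_k})^+$ for $k\le4$. So $\nu_{k+1}$ is regular and $\nu_{k+1}^{\nu_k}=\nu_{k+1}$. Let $\Lambda=\nu_5$.

\begin{lemma}\label{book}
There is an iteration of length $\Lambda$ with the following properties.
\begin{enumerate}
\item[(a)] Every set of at most $\nu_1$ nice $\bP$-names for reals is included in $X_\xi$ for some Hechler coordinate $\xi$.
\item[(b)] Every set of at most $\nu_3$ nice $\bP$-names for reals is included in $X_\xi$ for some branch coordinate $\xi$.
\item[(c)] Every limit ordinal $i<\Lambda$ is a Cohen coordinate.
\item[(d)] If $\dot g$ is a name for a real, then $\bP\Vdash\dot c_i\not\le^*\dot g$ for all but at most $\nu_1$ limit ordinals $i<\Lambda$.
\item[(e)] If $\dot D_\alpha$, $\alpha<\kappa$, are names for dense open sets, then for all but at most $\nu_3$ limit ordinals $i<\Lambda$, $\bP$ forces that $\dot c_i$ meets every $\dot D_\alpha$.
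\end{enumerate}
\end{lemma}

\begin{proof}
We let $X_i=\emptyset$ for limit $i$. We keep $|X_\xi|\le\nu_1$ at Hechler coordinates and $|X_\xi|\le\nu_3$ at branch coordinates. Then $|\bP_\xi|\le\Lambda$. By the $\kappa^+$-c.c.\ and $\Lambda^{\nu_3}=\Lambda$, there are at most $\Lambda$ sets of at most $\nu_3$ nice $\bP_\xi$-names. Since $\Lambda$ is regular, every set of at most $\nu_3$ nice $\bP$-names consists of $\bP_\xi$-names for some $\xi<\Lambda$. So the usual bookkeeping at successor coordinates gives (a) and (b).

For (d), take a suitable $N$ of size $\nu_1$ with $\dot g\in N$ and $\nu_1+1\subseteq N$. Then $X_\xi\subseteq N$ for all Hechler coordinates $\xi\in N$, and Lemma~\ref{key} applies to every limit $i\notin N$. For (e), argue in the same way with $\nu_3$ and Lemma~\ref{cohen}.
\end{proof}

We fix such an iteration.

\begin{definition}
Let $(\ell_1,\ell_2,\ell_3,\ell_4)=(\theta_1,\theta_4,\theta_2,\theta_3)$. For $k=4,3,2,1$, in this order, we choose an increasing sequence $\bar M^k=\la M^k_\alpha:\alpha<\ell_k\ra$ of suitable models such that:
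\begin{enumerate}
\item[(a)] $|M^k_\alpha|=\nu_k$, $\nu_k\subseteq M^k_\alpha$, and $M^k_\alpha$ is closed under sequences of length $\nu_{k-1}$.
\item[(b)] $M^k_\alpha\in M^k_{\alpha+1}$.
\item[(c)] $M^k_0$ contains $\nu_0,\dots,\nu_5$ and the sequences $\bar M^l$ for $k<l\le4$.
\end{enumerate}
Let $M^k=\bigcup_\alpha M^k_\alpha$. Then we choose a suitable $M^0$ of size $\theta$ with $\theta\subseteq M^0$ that contains $\nu_0,\dots,\nu_5$ and all four sequences. We let $M=\bigcap_{k\le4}M^k$.
\end{definition}

Each $M^k$ is suitable, since $\ell_k$ is regular and greater than $\kappa$. The structure $(H(\chi),\in,<^*)$ has definable Skolem functions, so $M$ is suitable as well. We have $\theta\subseteq M$ and $|M|=\theta$.

\begin{lemma}\label{model}
\begin{enumerate}
\item For $1\le k\le4$ there is a strictly increasing sequence $\la\beta^k_\alpha:\alpha<\ell_k\ra$ of limit ordinals in $M\cap\nu_{k+1}$ that is cofinal in $M\cap\nu_{k+1}$.
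\item There is a family $\mathcal K_1\subseteq M$ of at most $\theta_4$ sets, each of size at most $\nu_1$, such that every subset of $M$ of size less than $\theta_1$ is included in one of them.
\item There is a family $\mathcal K_3\subseteq M$ of at most $\theta_3$ sets, each of size at most $\nu_3$, such that every subset of $M$ of size less than $\theta_2$ is included in one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell_k\le\theta\subseteq M$, the construction gives
\begin{equation}\label{member}
M^k_\alpha\in M^l\qquad\text{for $1\le k\le4$, $0\le l\le k$ and $\alpha<\ell_k$.}
\end{equation}

(1) Let $\beta^k_\alpha=\sup(M^k_\alpha\cap\nu_{k+1})$. This is a limit ordinal below $\nu_{k+1}$. It lies in $M^l$ for $l\le k$ by \eqref{member}, and for $l>k$ because $\nu_{k+1}\subseteq M^l$. The sequence is strictly increasing by (b), and it is cofinal even in $M^k\cap\nu_{k+1}$.

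(2) and (3). For $k\in\{1,3\}$ let $\mathcal K_k$ consist of the sets
\[K=\bigcap_{k\le l\le4}M^l_{\alpha_l},\qquad\text{where }\alpha_l<\ell_l.\]
Such a set has size at most $\nu_k$. It lies in $M^l$ for $l\le k$ by \eqref{member}. For $l>k$ it is a subset of $M^l_{\alpha_l}$ of size at most $\nu_{l-1}$, so it lies in $M^l$ by (a). Thus $\mathcal K_k\subseteq M$. We have $|\mathcal K_k|\le\max_{l\ge k}\ell_l$. By the regularity of the $\ell_l$, every subset of $M$ of size less than $\min_{l\ge k}\ell_l$ is included in a member of $\mathcal K_k$.
\end{proof}

We can now prove part (3) of the Main Theorem, in a slightly more general form.

\begin{theorem}\label{forcing}
Assume that $\kappa=\kappa^{<\kappa}$ is uncountable and not a strong limit cardinal. Let $\kappa<\theta_1\le\theta_2\le\theta_3\le\theta_4$ be regular and let $\theta=\theta^\kappa\ge\theta_4$. Then there is a ${<}\kappa$-closed $\kappa^+$-c.c.\ forcing that forces $2^\kappa=\theta$ and
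\[\addM=\gb=\theta_1,\quad\nonM=\theta_2,\quad\covM=\theta_3,\quad\gd=\cofM=\theta_4.\]
\end{theorem}

\begin{proof}
The forcing is $\bP\cap M$. By Lemmas~\ref{basic} and \ref{reduction} it is ${<}\kappa$-closed, has the $\kappa^+$-c.c., and is a complete subforcing of $\bP$. So it suffices to take a $\bP$-generic filter $G$ and to compute the invariants in $W=\bV[G\cap M]$. In $W$ cofinalities are unchanged and $\kappa^{<\kappa}=\kappa$.

The nice $(\bP\cap M)$-names are exactly the nice $\bP$-names in $M$. So the reals of $W$ are the evaluations of these names, and the same holds for objects coded by reals. In particular, $F_\xi,c_\xi\in W$ for $\xi\in M\cap\Lambda$. Also, every $\kappa$-sequence of dense open sets in $W$ is the evaluation of a sequence in $M$ of names for dense open sets. Being dense open, meeting a set, $x\le^*y$ and $x\in B_H$ are absolute between $W$ and $\bV[G]$.

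\step{(\ast)_1} $\gb\ge\theta_1$ and $\gd\le\theta_4$.

Let $K\in\mathcal K_1$. By Lemma~\ref{book}(a) and elementarity, there is a Hechler coordinate $\xi(K)\in M$ such that $X_{\xi(K)}$ contains all nice names in $K$. By Observation~\ref{effect} and Lemma~\ref{model}(2), the reals $c_{\xi(K)}$ form a dominating family in $W$. By the $\kappa^+$-c.c., any set in $W$ of fewer than $\theta_1$ reals is covered by the evaluations of a ground model set of fewer than $\theta_1$ nice names in $M$. This set of names is included in one $K\in\mathcal K_1$, so $c_{\xi(K)}$ bounds the given reals.

\step{(\ast)_2} $\nonM\ge\theta_2$ and $\covM\le\theta_3$.

We argue in the same way with $\mathcal K_3$ and Lemma~\ref{book}(b), and get branch coordinates $\xi(K)\in M$. The meagre sets $B_{F_{\xi(K)}}$, $K\in\mathcal K_3$, cover the reals of $W$. Every set in $W$ of fewer than $\theta_2$ reals is included in one of them.

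\step{(\ast)_3} $\gb\le\theta_1$ and $\gd\ge\theta_4$.

Let $k\in\{1,2\}$ and let $g\in W$ be a real with name $\dot g\in M$. The set of exceptions in Lemma~\ref{book}(d) belongs to $M$ and has size at most $\nu_1<\nu_{k+1}$. So its intersection with $\nu_{k+1}$ has a bound in $M\cap\nu_{k+1}$. By Lemma~\ref{model}(1),
\[c_{\beta^k_\alpha}\not\le^*g\quad\text{for all sufficiently large }\alpha<\ell_k.\]
Hence the reals $c_{\beta^k_\alpha}$, $\alpha<\ell_k$, form an unbounded family. Since $\ell_k$ is regular, no family of fewer than $\ell_k$ reals dominates all of them. So $\gb\le\ell_1=\theta_1$ and $\gd\ge\ell_2=\theta_4$.

\step{(\ast)_4} $\nonM\le\theta_2$ and $\covM\ge\theta_3$.

Let $k\in\{3,4\}$, so that $\nu_3<\nu_{k+1}$. The argument for $(\ast)_3$, with Lemma~\ref{book}(e) and Observation~\ref{obs}(2), shows that every meagre set of $W$ omits $c_{\beta^k_\alpha}$ for all sufficiently large $\alpha<\ell_k$. So $\nonM\le\ell_3=\theta_2$ and $\covM\ge\ell_4=\theta_3$.

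\smallskip
Since $|M|=\theta$, we have $2^\kappa\le\theta$ in $W$. The reals $c_i$ for limit $i<\theta$ lie in $W$ and are pairwise distinct, so $2^\kappa=\theta$. Theorem~\ref{known} gives the values of $\addM$ and $\cofM$.
\end{proof}

For example, it is consistent relative to ZFC that CH holds and, for $\kappa=\aleph_1$,
\[\gb=\aleph_3,\quad\nonM=\aleph_4,\quad\covM=\aleph_5,\quad\gd=\aleph_6,\quad2^\kappa=\aleph_7.\]

\section{$\kappa$-Cohen reals and combinatorially meagre sets}\label{S5}

Khomskii, Koelbing, Laguzzi and Wohofsky \cite[Question 5.1]{KKLW} asked whether every ${<}\kappa$-distributive forcing that adds a dominating real adds a $\kappa$-Cohen real. They proved this for tree forcings in which the dominating real is a continuous image of the generic. At successor cardinals no such hypothesis is needed.

\begin{proposition}
Let $\kappa=\mu^+=2^\mu$, and let $\bV[G]$ be an extension by a ${<}\kappa$-distributive forcing. If some real in $\bV[G]$ dominates all reals of $\bV$, then $\bV[G]$ contains a $\kappa$-Cohen real over $\bV$.
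\end{proposition}

\begin{proof}
In $\bV[G]$ there is $H^*\colon T\to\kappa$ with $H\le^*H^*$ for every $H\colon T\to\kappa$ in $\bV$. Let $x=x_{H^*}$, and define the maps $\varphi_j$ from enumerations in $\bV$. Suppose that for each $j<\mu$ there is a dense open $D^j\in\bV$ that $\varphi_j(x)$ does not meet. By distributivity $\la D^j:j<\mu\ra\in\bV$, so $D=\bigcap_jD^j$ is a dense open set in $\bV$.

Apply Lemma~\ref{parallel} in $\bV[G]$ to the constant sequence with value $D$. The function $H$ defined there lies in $\bV$, so $x\notin B_H$. Hence some $\varphi_j(x)$ meets $D\subseteq D^j$, a contradiction.
\end{proof}

A \emph{chopped function} is a pair $(x,I)$, where $x\in{}^\kappa2$ and $I$ is a partition of $\kappa$ into bounded intervals. A function $z\in{}^\kappa2$ \emph{matches} it if $z$ agrees with $x$ on $\kappa$ intervals of $I$. A subset of ${}^\kappa2$ is \emph{combinatorially meagre} \cite{BHZ} if there is a chopped function that none of its members matches. Let $\mathcal C_\kappa$ be the family of these sets. Van der Vlugt \cite[Question 2.3]{vdV} asked whether its uniformity or its covering number can differ from that of $\mathcal M_\kappa$.

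\begin{proposition}
Let $\kappa=\mu^+=2^\mu$. Then $\mathrm{non}(\mathcal C_\kappa)\le\gb$ and $\gd\le\mathrm{cov}(\mathcal C_\kappa)^\mu$. Hence it is consistent with $\kappa^{<\kappa}=\kappa$ that $\mathrm{non}(\mathcal C_\kappa)<\nonM$ and $\covM<\mathrm{cov}(\mathcal C_\kappa)$.
\end{proposition}

\begin{proof}
Let $\la w_\gamma:\gamma<\kappa\ra$ enumerate the $\mu$-sequences of functions from bounded intervals of $\kappa$ to $2$. List $\{w_\gamma:\gamma\le\beta\}$ as $\{w(\beta,j):j<\mu\}$. For a real $g$, let $J_g$ be the partition of $\kappa$ into the intervals $[\delta,\delta')$ between consecutive closure points of $g$. For reals $g,g'$ and $j<\mu$ we define $z_{g,g',j}\in{}^\kappa2$ as follows. On $K\in J_g$ it equals the $j$th entry of $w(g'(\min K),j)$ if this entry has domain $K$, and it is zero otherwise.

Let $\bar x=\la(x_j,I_j):j<\mu\ra$ be a sequence of chopped functions. Choose a real $h_{\bar x}$ such that each $[\alpha,h_{\bar x}(\alpha))$ includes an interval of every $I_j$. Suppose that $g\not\le^*h_{\bar x}$. Then $\kappa$ intervals $K\in J_g$ include an interval of every $I_j$; we call these $K$ wide. Let $h_{\bar x,g}(\alpha)$ be an index $\gamma$ with $w_\gamma=\la x_j\rest K:j<\mu\ra$, where $K$ is the first wide interval above $\alpha$. Suppose further that $g'$ is increasing and $g'\not\le^*h_{\bar x,g}$. Then for $\kappa$ wide intervals $K$ there is $j$ with $w(g'(\min K),j)=\la x_l\rest K:l<\mu\ra$. One $j$ serves $\kappa$ of them, so
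\begin{equation}\label{match}
z_{g,g',j}\text{ matches }(x_j,I_j)\text{ for some }j<\mu.
\end{equation}

Let $g,g'$ range over an unbounded family of $\gb$ increasing functions. By \eqref{match} for constant sequences $\bar x$, the set of all $z_{g,g',j}$ is not in $\mathcal C_\kappa$. This gives the first inequality.

Now consider a family of $\lambda$ chopped functions, where $\lambda^\mu<\gd$. We can choose first $g$ and then $g'$ so that \eqref{match} holds for all $\mu$-sequences $\bar x$ from the family. If each $z_{g,g',j}$ failed to match some member $(x_j,I_j)$, these members would form a counterexample to \eqref{match}. So one function matches the whole family. This gives the second inequality.

For the last statement apply Theorem~\ref{forcing} with $\theta_1=\kappa^+$, $\theta_2=\theta_3=\kappa^{++}$ and $\theta_4=\kappa^{+++}$, and note that $(\kappa^{++})^\mu=\kappa^{++}$.
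\end{proof}

For regular values at successor cardinals $\kappa=\kappa^{<\kappa}$, the Main Theorem leaves only the case $\mathrm{cov}(\mathcal M_{\aleph_1})<\mathrm{non}(\mathcal M_{\aleph_1})$ undecided. By Theorem~\ref{zfc}, $\diamondsuit$ would fail in a model of CH with this inequality.

\begin{question}
Does CH imply $\mathrm{non}(\mathcal M_{\aleph_1})\le\mathrm{cov}(\mathcal M_{\aleph_1})$?
\end{question}

\end{document}
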